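\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage{booktabs}

\title{Minimal Dark Matter beyond the quintuplet:\\ excluding the heavy multiplets with H.E.S.S.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Gamma-ray data have ruled out the thermal Majorana 3-, 5- and 7-plet of Minimal Dark Matter, while the 9-, 11- and 13-plet have remained viable. We derive a floor on the present-day annihilation rate of these three candidates that does not depend on the position of any Sommerfeld resonance. It combines an exact multichannel unitarity inequality, a WKB treatment of the long-range potential and a closed-form dipole sum rule for bound-state formation. We also show that the H.E.S.S. line limit at 10 TeV bounds any smooth continuum at that energy. For an Einasto halo, the 9-plet and the 11-plet are then excluded at 95\% CL over their whole thermal mass windows. The limits on the signal, in units of the prediction, are 0.45 and 0.54. The previous limit for such a halo was 1.5 for the 9-plet, with no constraint on the 11-plet. At leading order the central mass of the 13-plet is excluded too, but the upper part of its window remains open. These conclusions do not extend to cored halos.
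}

\begin{document}
\maketitle

\section{Introduction}

Colliders have found no new particles at the weak scale, but they say little about thermal relics that are much heavier. The most economical such relic is Minimal Dark Matter (MDM), in which the Standard Model (SM) is supplemented by a single electroweak (EW) multiplet~\cite{MDM}. For a Majorana $n$-plet without hypercharge the mass is the only parameter. Freeze-out fixes it once Sommerfeld enhancement~\cite{Hisano} and bound-state formation (BSF)~\cite{Mitridate} are included, and the calculable candidates are $n=3,5,\dots,13$~\cite{Bottaro}. Direct detection needs a new generation of experiments to reach them~\cite{Bloch}, so at present the decisive probes are $\gamma$ rays.

The lighter candidates have now been tested. Aghaie, Dondarini, Marino and Panci~\cite{Aghaie} used \textsc{Fermi}-LAT data to exclude the lower part of the 5-plet window. They expressed the result as an upper limit on a factor $\kappa$ multiplying the predicted signal, so that $\kappa<1$ means exclusion. For an Einasto halo, Safdi and Xu~\cite{SX} obtained $\kappa<0.29$ over the whole 5-plet window and $\kappa<0.55$ for the 7-plet. They found only $\kappa<1.5$ for the 9-plet, and no constraint on larger multiplets. The H.E.S.S. line search~\cite{HESSline} also excludes the 3- and 5-plet, and VERITAS has constrained both with dwarf galaxies~\cite{VERITAS}. For $n\geq9$ we know of no exclusion by existing data. The closest work is the forecast of Baumgart et al.~\cite{CTAO} for the Cherenkov Telescope Array Observatory (CTAO).

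Two difficulties arise at $n\geq9$. The thermal windows contain many resonances, whose positions move under small corrections to the potential. Moreover, the usual product of a Sommerfeld factor and a tree-level rate exceeds the $s$-wave unitarity limit, so it cannot support an exclusion.

We avoid both by bounding the rate from below, in three steps. First, we prove an inequality that holds for every value of the short-distance phases, and hence for every position of the resonances. Second, we sum the capture probability over bound states in each partial wave. This includes the initial states with $\ell\geq2$, which Ref.~\cite{SX} omits. Third, we turn a published line limit into a limit on the continuum. The first step is exact. The others use standard approximations, whose errors we estimate. All numbers follow by hand from closed formulae and published inputs.

Section~\ref{sec:stage} derives the floor on the cross section. Section~\ref{sec:gamma} compares it with H.E.S.S. data and examines the uncertainties, and Sec.~\ref{sec:concl} concludes.

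\section{Setting the Stage}\label{sec:stage}

Consider a Majorana $n$-plet of mass $M$ and Casimir $C=(n^2-1)/4$, so that $C=20,30,42$ for $n=9,11,13$. The state $\chi^0\chi^0$ mixes with the pairs $\chi^{Q}\chi^{-Q}$. Fermi statistics requires $\ell+S$ to be even, and the total isospin $I$ is then even as well. For relative velocity $v$ and momentum $k=Mv/2$,
\begin{equation}\label{eq:pw}
\sigma v=\frac{2\pi}{M^2v}\sum_\ell g_\ell\,{\cal P}_\ell\,,\qquad
g_\ell=\begin{cases}2\ell+1&\ell\ \text{even},\\ 3(2\ell+1)&\ell\ \text{odd},\end{cases}
\end{equation}
where ${\cal P}_\ell\leq1$ is the probability that an incoming pair is lost.

Let $K=C+T_1\!\cdot T_2$, with eigenvalues $K_I=I(I+1)/2$. The leading-order potential, including the mass splittings $2Q^2\delta_0$, can be arranged as
\begin{equation}\label{eq:V}
V=-B\,(C-K)+D\,Q^2 ,
\end{equation}
\begin{equation}
B=\frac{\alpha_2}{r}e^{-m_Wr},\qquad
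D=2\delta_0-\frac{\alpha_2}{r}\left(s_w^2+c_w^2e^{-m_Zr}-e^{-m_Wr}\right).
\end{equation}
At one loop $2\delta_0=\alpha_2m_W(1-c_w)$. Together with $m_W=c_wm_Z$, this gives
\begin{equation}
D(0)=0,\qquad D'(r)=\alpha_2\int_0^{m_W}\!dm\;m\left(e^{-mr}-e^{-mr/c_w}\right)>0 .
\end{equation}
The ratio $\zeta=D/B$ therefore grows monotonically with $r$. At $r\ll1/m_W$ the channels decouple into Coulomb problems with potentials $-\lambda_I\alpha_2/r$, where $\lambda_I=C-K_I$. We take $\alpha_2=0.034$ at $r\gtrsim1/m_W$. At short distances we take $\alpha_2=0.030$, its value near 100 TeV.

The tree-level annihilation rate of the singlet is $\pi\alpha_2^2nC^2/6M^2$. Multiplied by the Coulomb factor $2\pi C\alpha_2/v$ and divided by the unitarity limit $\pi/M^2v$, it gives $\pi n(C\alpha_2)^3/3\simeq2,\ 8,\ 27$ for our three multiplets. This is the violation mentioned above. We discard the $s$-wave entirely, which can only lower Eq.~(\ref{eq:pw}).

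\subsection{Sommerfeld Resonances}\label{sec:res}

\paragraph{An exact inequality.}
We split the radial problem at a radius $r_0$ that lies in the Coulomb region, well outside the centrifugal turning points. This separation into a lossless exterior and an absorbing core is familiar from cold molecular collisions~\cite{IJ,Frye}. Here it is needed with several coupled channels.

Let $a_I$ and $b_I$ be the flux-normalized ingoing and outgoing amplitudes at $r_0$ in the attractive channels. The core conserves isospin and absorbs a fraction $A_{\ell I}$, so that $|b_I|^2=(1-A_{\ell I})|a_I|^2$. The phases of $b_I/a_I$ set the resonance positions, and we leave them arbitrary.

The exterior is a unitary map $(e,b)\mapsto(s,a)$. Here $e$ is the unit incoming $\chi^0\chi^0$ wave, and $s$ collects the waves leaving to infinity. Denote the image of $(e,0)$ by $({\cal R},t)$. These are the reflected and transmitted amplitudes for a perfectly absorbing core. A unitary map preserves inner products, so
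\begin{equation}
{\cal R}^\dagger s+t^\dagger a=1,\qquad \|t\|^2=1-\|{\cal R}\|^2 .
\end{equation}
Flux conservation gives ${\cal P}_\ell=1-\|s\|^2=\sum_IA_{\ell I}|a_I|^2$. Since $\|s\|\leq1$, the Cauchy--Schwarz inequality yields
\begin{equation}
(1-\|{\cal R}\|)^2\leq|t^\dagger a|^2\leq{\cal P}_\ell\sum_I\frac{|t_I|^2}{A_{\ell I}} .
\end{equation}
In terms of the normalized weights $q_I=|t_I|^2/\|t\|^2$,
\begin{equation}\label{eq:ineq}
{\cal P}_\ell\ \geq\ \frac{1-\|{\cal R}\|}{1+\|{\cal R}\|}\,\bar A_\ell\ \geq\ (1-\|{\cal R}\|)^2\bar A_\ell\,,
\qquad \frac1{\bar A_\ell}=\sum_I\frac{q_I}{A_{\ell I}} .
\end{equation}
No interference between repeated passages can take the rate below this value. The right-hand side involves only a single inward passage, which we now evaluate semiclassically.

\paragraph{Isospin weights.}
Write $V=B(h-C)$ with $h=K+\zeta Q^2$. In the charge basis, with a suitable choice of signs,
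\begin{equation}
\langle K\rangle=\frac12\sum_Q\,[C-Q(Q+1)]\,|\psi_{Q+1}-\psi_Q|^2 .
\end{equation}
For $1\lesssim\zeta\lesssim C$ the low levels of $h$ are thus the even levels of the oscillator $-\frac C2\partial_Q^2+\zeta Q^2$. Its ground energy is $\sqrt{C\zeta/2}$, and the gap to the next even level is four times larger. The derivative coupling between the two is $\zeta'/(4\sqrt2\,\zeta)$.

The pair starts in the ground state of $h$ and at first follows it adiabatically, as in Refs.~\cite{Slatyer,Quint}. With radial velocity $2\sqrt{CB/M}$, the amplitude of the excited level is
\begin{equation}
\epsilon\simeq\frac{\zeta'/\zeta}{8\sqrt{MD}} .
\end{equation}
In the region $\zeta\geq1$ this is largest at $\zeta=1$, where $m_Wr\simeq2.3$, $D\simeq0.11$ GeV and $\zeta'/\zeta\simeq1.9\,m_W$. Hence $\epsilon<0.2$ for $M\geq98$ TeV, and at that radius $\langle h\rangle\simeq(1+4\epsilon^2)\sqrt{C/2}$.

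Further in we do not assume adiabaticity. At leading WKB order the ingoing wave evolves with the local momentum matrix, which commutes with $h$. Therefore $d\langle h\rangle/dr=\zeta'\langle Q^2\rangle\geq0$, and $\langle h\rangle$ can only decrease inwards. Since $K\leq h$,
\begin{equation}\label{eq:Kbar}
\sum_Iq_IK_I\leq1.2\sqrt{C/2} .
\end{equation}
We neglect reflection from the repulsive channels, $K_I>C$. Even a sudden projection of the Gaussian state at $\zeta=1$ would give them a weight of only about $e^{-\sqrt{2C}}\lesssim2\times10^{-3}$.

\paragraph{Reflection.}
The WKB approximation fails in the tail, where the lowest eigenvalue $U$ of $V$ is comparable to the kinetic energy. We treat this tail as locally exponential, following Ref.~\cite{Slatyer}. For $U\propto-e^{-\mu r}$ the wave absorbed at small $r$ is a Hankel function of order $\nu=2ik/\mu$. The identity $H^{(1)}_\nu\propto J_{-\nu}-e^{-i\pi\nu}J_\nu$ then gives $|{\cal R}|=e^{-2\pi k/\mu}$.

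To locate the reflecting region, diagonalize the $Q=0,1$ block of $V$, whose entries are $0$, $CB/\sqrt2$ and $D-B$. At $r_*=4.5/m_W$ this gives $|U|\gtrsim40,\ 77,\ 127$ MeV for $n=9,11,13$. The typical kinetic energies at the top of the thermal windows are 34, 66 and 113 MeV. Reflection thus takes place at $r\gtrsim r_*$.

In that region $|U|$ falls no faster than its second-order form $C^2B^2/2D$. Its logarithmic slope is then at most $2(m_W+1/r)+D'/D\leq2.6\,m_W$. We adopt this steepest slope and the centrifugal energy at $r_*$, both of which increase the reflection:
\begin{equation}\label{eq:refl}
\|{\cal R}\|\simeq e^{-2\pi k_\ell/\mu},\qquad k_\ell^2=k^2-\frac{\ell(\ell+1)}{r_*^2},\qquad\mu=2.6\,m_W .
\end{equation}
Collisions with $k_\ell^2<0$ are discarded.

\subsection{Bound State Formation}\label{sec:BSF}

Inside the core the pair is captured by emitting an EW boson. We use the dipole interaction in its length form, $-\frac12g_2(T_1-T_2)^a\,\mathbf r\cdot\mathbf E^a$, which includes emission from the exchanged bosons~\cite{Mitridate,Binder}. Summed over the emitted boson, the squared isospin matrix element is
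\begin{equation}
c_0=C\quad(0\to1),\qquad c_I=\frac{I(n^2-I^2)}{4(2I+1)}\quad(I\to I-1) .
\end{equation}
We keep only these isospin transitions, and only $\ell\to\ell-1$.

Set $M=1$, and let $\beta$ and $\beta-d$ be the Coulomb strengths before and after emission. The initial energy is negligible compared with the binding energies. The radial wave with unit incoming flux is then
\begin{equation}
u=\sqrt{2\pi r}\,J_{2\ell+1}(2\sqrt{\beta r}),\qquad
w\equiv u'+\frac{\ell u}r=\sqrt{2\pi\beta}\,J_{2\ell}(2\sqrt{\beta r}) .
\end{equation}
The final states are eigenstates of $H_f=-\partial_r^2+\ell(\ell-1)/r^2-(\beta-d)/r$, with eigenvalues $-\omega_f$. The first-order capture probability is
\begin{equation}
P=\frac43\,\alpha_2c_I\,\frac{\ell}{2\ell+1}\,\Sigma,\qquad
\Sigma=\sum_{f\ \rm bound}\omega_f^3\,|\langle f|ru\rangle|^2 .
\end{equation}
Continuum states have $\omega_f^3<0$, so adding them lowers the sum. The completed sum follows from closure, as in the atomic sum rules of Ref.~\cite{BS}:
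\begin{equation}
\Sigma\geq-\langle\varphi|H_f|\varphi\rangle,\qquad\varphi=H_f(ru)=-2w+d\,u .
\end{equation}
The radial equation for $u$ gives $H_fu=(d/r-2\ell/r^2)u$ and $H_fw=d\,w/r-\beta u/r^2$. It follows that
\begin{equation}
\varphi H_f\varphi=-4(\beta-\ell d)\frac{uw}{r^2}+4d\,\frac{w^2}r-4d^2\,\frac{uw}r+2d(\beta-\ell d)\frac{u^2}{r^2}+d^3\,\frac{u^2}r .
\end{equation}
We use $\int_0^\infty J_\nu^2\,dz/z=1/2\nu$ and $\int_0^\infty J_\nu^2\,dz/z^3=1/[4\nu(\nu^2-1)]$, and integrate $uu'$ by parts. The first four radial integrals are
\begin{equation}
\int\frac{uw}{r^2}=\frac{\pi\beta}{\ell(2\ell+1)},\quad
\int\frac{w^2}r=\frac{\pi\beta}\ell,\quad
\int\frac{uw}r=\pi,\quad
\int\frac{u^2}{r^2}=\frac{2\pi}{2\ell+1} .
\end{equation}
Their sum factorizes:
\begin{equation}\label{eq:sum}
\Sigma\ \geq\ \frac{4\pi}{\ell(2\ell+1)}\,(\beta-\ell d)\,\big[\beta-(3\ell+1)d\big]-d^3\!\int\frac{u^2}r\,dr .
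\end{equation}

Only the last integral depends on the screening of the potential. Cut off at $1/m_W$, it equals $2\sqrt{M/\beta m_W}$ in ordinary units. For $I\geq2$ we have $d=-I\alpha_2$, so the term is positive and we drop it. It describes the enhanced capture into high levels found in Refs.~\cite{Binder,Beneke}. For the singlet $d=\alpha_2$, and the term lowers $P$ by at most $\frac43C\alpha_2^4\sqrt{M/\beta m_W}$. This is below 0.003 for $M\leq420$ TeV. We therefore use
\begin{align}
P_{\ell0}&=\frac{16\pi\alpha_2^3}{3(2\ell+1)^2}\,C\,(C-\ell)(C-3\ell-1)-0.003\,,\label{eq:P0}\\
P_{\ell I}&=\frac{16\pi\alpha_2^3}{3(2\ell+1)^2}\,c_I\,(\lambda_I+\ell I)\big[\lambda_I+(3\ell+1)I\big],\qquad I\geq2 .\label{eq:PI}
\end{align}

As a check, take an abelian theory ($c_I=1$, $d=0$) with $\ell=1$. Equation~(\ref{eq:sum}) gives $P\geq16\pi\alpha^3/27=1.86\,\alpha^3$. The known rates into the dominant $1s$ and $2s$ levels~\cite{NLO} add up to $\frac{256\pi}9(e^{-4}+8e^{-8})\alpha^3=1.88\,\alpha^3$.

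We have treated the emitted boson as massless. This fails for levels with principal number above $N_W=(\beta-d)\sqrt{M/4m_W}$, whose share of the retained sum is of order $\ell^2/N_W^2$. For capture from the singlet, $N_W\gtrsim10,\ 19,\ 33$. We keep $\ell\leq\ell_{\max}=3,\ 5,\ 7$, so that this share is about 10\% or less even in the last wave.

Finally, the first-order probability must be unitarized. Exponentiation gives $1-e^{-P}$. Resumming the absorptive potential~\cite{Blum,Flores} gives $P/(1+P/4)^2=1-e^{-4\,{\rm artanh}(P/4)}$, which is larger by less than 4\% for $P<4$. We take the smaller one,
\begin{equation}\label{eq:A}
A_{\ell I}=1-e^{-P_{\ell I}} .
\end{equation}
Nothing in the halo can ionize a captured pair, so every capture ends in annihilation.

\subsection{Thermal mass}

We use the freeze-out masses of Ref.~\cite{Bottaro},
\begin{equation}
M_9=113\pm15\ \text{TeV},\qquad M_{11}=202\pm43\ \text{TeV},\qquad M_{13}=325\pm94\ \text{TeV}.
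\end{equation}
The theory errors were reassessed in Ref.~\cite{NLO}, and Ref.~\cite{CTAO} accordingly extends the 13-plet window to 475 TeV. We will therefore also quote the masses up to which each exclusion persists.

\subsection{Summary}

Table~\ref{tab:P} lists the probabilities (\ref{eq:P0}) and (\ref{eq:PI}), together with the smallest $\bar A_\ell$ allowed by Eq.~(\ref{eq:Kbar}). When the singlet has the lowest probability, this is simply $A_{\ell0}$. In the other rows the least favorable weights are shared between $I=2$ and the highest attractive channel, and they saturate Eq.~(\ref{eq:Kbar}). For example, $n=11$ and $\ell=1$ give
\begin{equation}
\frac1{\bar A_1}\leq2.225+\frac{4.65-3}{21-3}\,(4.618-2.225)=2.44 .
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{cc ccccc c}
\toprule
$n$&$\ell$&$P_{\ell0}$&$P_{\ell2}$&$P_{\ell4}$&$P_{\ell6}$&$P_{\ell8}$&$\bar A_\ell$\\
\midrule
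9&1&0.303&0.184&0.132&--&--&0.161\\
&2&0.082&0.091&0.089&--&--&0.078\\
&3&0.028&$>$&$>$&--&--&0.028\\
\midrule
11&1&1.13&0.597&0.507&0.244&--&0.409\\
&2&0.347&0.269&0.284&0.190&--&0.228\\
&3&0.147&0.168&0.207&0.169&--&0.136\\
&4&0.071&$>$&$>$&$>$&--&0.068\\
&5&0.036&$>$&$>$&$>$&--&0.035\\
\midrule
13&1&3.29&1.60&1.48&0.937&0.330&0.700\\
&2&1.06&0.680&0.738&0.577&0.305&0.462\\
&3&0.481&0.404&0.497&0.448&0.294&0.325\\
&4&0.256&0.282&0.383&0.382&0.288&0.225\\
&5&0.148&$>$&$>$&$>$&$>$&0.137\\
&6&0.090&$>$&$>$&$>$&$>$&0.086\\
&7&0.056&$>$&$>$&$>$&$>$&0.054\\
\bottomrule
\end{tabular}
\caption{Capture probabilities per passage. Dashes mark repulsive channels. Entries marked $>$ exceed $P_{\ell0}$, because $P_{\ell I}/P_{\ell0}$ increases with $\ell$.}
\label{tab:P}
\end{table}

We average over a Maxwellian halo with $v_0=220$ km/s, the value used in Ref.~\cite{Aghaie}. Then $\langle1/v\rangle=\sqrt{2/\pi}/v_0$, and the remaining weight is $e^{-k^2/k_0^2}\,dk^2/k_0^2$ with $k_0=Mv_0/\sqrt2$. Inserting Eqs.~(\ref{eq:ineq}) and (\ref{eq:refl}) into Eq.~(\ref{eq:pw}) and shifting the integration variable to $k_\ell^2$ gives the floor
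\begin{equation}\label{eq:floor}
\langle\sigma v\rangle\ \gtrsim\ 8.0\times10^{-24}\,\frac{\text{cm}^3}{\text s}\ \frac{\cal N}{M_{100}^2},\qquad
{\cal N}=\eta\sum_{\ell=1}^{\ell_{\max}}g_\ell\,\bar A_\ell\,e^{-\ell(\ell+1)/(k_0r_*)^2} .
\end{equation}
Here $M_{100}=M/(100\ \text{TeV})$ and $k_0r_*=2.90\,M_{100}$. The factor $\eta$ is the average of $(1-\|{\cal R}\|)^2$,
\begin{equation}
\eta=1-2\phi(z)+\phi(2z),\qquad
\phi(z)=1-\sqrt\pi\,z\,e^{z^2}{\rm erfc}\,z,\qquad
z=\frac{\pi k_0}\mu=0.78\,M_{100} .
\end{equation}
Every term of Eq.~(\ref{eq:floor}) respects partial-wave unitarity. The floor is a smooth function of $M$, so resonance shifts such as those caused by the NLO potential~\cite{Urban} do not affect it.

\section{Gamma ray constraints}\label{sec:gamma}

With $x=E_\gamma/M$, the flux from a region with astrophysical factor $J$ is
\begin{equation}
\frac{d\Phi}{d\ln E_\gamma}=\frac J{8\pi}\,\frac{\langle\sigma v\rangle}{M^2}\,y(x),\qquad y=\frac{dN_\gamma}{d\ln E_\gamma} .
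\end{equation}
We need $y$ at 10 TeV, that is for $0.024\leq x\leq0.102$. In this range photons come mainly from $\pi^0$ decay. The standard fits~\cite{BUB,FMW} have the form $y=a\,x^{-1/2}e^{-bx}$. The parameters $(a,b)$ are $(0.73,7.76)$ for $WW$ and $ZZ$, $(0.95,6.5)$ for light quarks, $(1.0,10.7)$ for $b\bar b$ and $(1.1,15.1)$ for $t\bar t$.

A captured pair annihilates either into gauge bosons or, from the spin-1 isospin-1 ground state, into fermion and Higgs doublets. In the second case the fractions are $12/25$ for the four lightest quarks, $3/25$ each for $b$ and $t$, and $1/25$ for bosons. Even with the leptons omitted, this mixture is within 5\% of the $WW$ fit over our range. The details of the cascade are therefore unimportant.

The fits refer to TeV masses. At higher masses extra radiation shares the energy among softer primaries, which we model by $y(x)\to y(x/\xi)/\xi$. Non-singlet evolution of the $x^2$ moment suggests $\xi\simeq[\alpha_s(100\,\text{TeV})/\alpha_s(1\,\text{TeV})]^{50/63}\simeq0.75$. To allow for weak radiation we consider $0.6\leq\xi\leq1$. The yield is then multiplied by at least $0.76,\ 0.93,\ 1$ in the three windows. Discarding the energy radiated during binding, a fraction $(\lambda_1\alpha_2)^2/8$, costs further factors of $0.96,\ 0.91,\ 0.81$. Including the 5\% above, each product exceeds $2/3$. We therefore adopt the conservative estimate
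\begin{equation}\label{eq:y}
y(x)=\tfrac23\times0.73\;x^{-1/2}e^{-7.76x} .
\end{equation}

\subsection{Constraints from H.E.S.S.}

\subsubsection{Data Selection}

Reference~\cite{HESSline} analyzes 546 hours of Inner Galaxy Survey data, in annuli between $0.5^\circ$ and $3^\circ$ from the Galactic Center. Its baseline is an Einasto profile with local density $0.39$ GeV/cm$^3$. For a spectrum $2\delta(E_\gamma-E_0)$ it reports the 95\% CL limits
\begin{equation}\label{eq:lines}
\langle\sigma v\rangle_{\rm line}<9.8\times10^{-29},\quad6.5\times10^{-28},\quad2.4\times10^{-27}\ \text{cm}^3/\text s
\end{equation}
at $E_0=0.44$, 2.9 and 10 TeV. The line template is a Gaussian of relative width $\sigma_E=0.1$. The background is measured in OFF regions separately in each energy bin, and no smooth spectrum is fitted under the line. A continuum signal therefore cannot be absorbed into the background.

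\subsubsection{Statistical Analysis and Results}

Like Ref.~\cite{HESSline}, we work in the high-statistics limit. Let $\Delta_i$ be the ON minus OFF counts in bin $i$, with variance $V_i$. Let $L_i$ be their expectation for a line of unit amplitude $F=2\langle\sigma v\rangle_{\rm line}/E_0^2$. The fitted amplitude is linear in the data,
\begin{equation}
\hat F=\frac{\sum_iL_i\Delta_i/V_i}{\sum_iL_i^2/V_i} .
\end{equation}
The published limit equals $\hat F+1.64\,\sigma_F$, or exceeds it when $\hat F<0$. It is thus a 95\% upper bound on the expectation of $\hat F$, whatever the true spectrum.

A continuum from the same halo has the same spatial template as the line. In the variable $\tau=\ln(E_\gamma/E_0)$ the line is a normalized Gaussian $G(\tau)$, across which the continuum is nearly constant. Hence
\begin{equation}
\mathbb E[\hat F]=\frac{\langle\sigma v\rangle\,y}{M^2}\,\frac{\int G\,d\tau}{\int G^2\,d\tau}
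=2\sqrt\pi\,\sigma_E\,\frac{\langle\sigma v\rangle\,y(E_0/M)}{M^2} .
\end{equation}
The slopes of the spectrum, acceptance and variance cancel at first order because $G$ is even. They leave corrections of order $\sigma_E^2$, a few per cent. The limit at 10 TeV becomes
\begin{equation}\label{eq:limit}
\langle\sigma v\rangle<1.35\times10^{-24}\,\frac{\text{cm}^3}{\text s}\ \frac{M_{100}^2}{y(10\,\text{TeV}/M)} .
\end{equation}

This procedure can be compared with a dedicated continuum analysis. Applied to the 0.44 TeV limit, it gives $7\times10^{-26}$ cm$^3$/s for annihilation into $WW$ at $M=1.5$ TeV. The full spectral fit to the same observations gives $3.7\times10^{-26}$ cm$^3$/s~\cite{HESScont}. Ours is the weaker, as expected from the use of a single energy.

The ratio of Eq.~(\ref{eq:limit}) to Eq.~(\ref{eq:floor}) is the upper limit on $\kappa$,
\begin{equation}\label{eq:kappa}
\kappa_{95}=\frac{0.17\,M_{100}^4}{{\cal N}\,y} .
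\end{equation}
It increases with $M$ in each window and is evaluated in Table~\ref{tab:res}. Over the entire thermal windows we obtain our main result,
\begin{equation}
\kappa<0.45\quad(n=9),\qquad\kappa<0.54\quad(n=11).
\end{equation}
The limit stays below unity up to 185 TeV for the 9-plet and 300 TeV for the 11-plet, well beyond both windows. For the 13-plet it is 0.46 at the central mass and reaches unity just above 420 TeV.

\begin{table}[t]
\centering
\begin{tabular}{cc cccccc}
\toprule
$n$&$M$ [TeV]&$\eta$&$\cal N$&$y$&floor&limit&$\kappa_{95}$\\
\midrule
9&98&0.50&0.73&0.69&6.0&1.9&0.31\\
&113&0.56&0.91&0.82&5.7&2.1&0.37\\
&128&0.61&1.07&0.95&5.2&2.3&0.45\\
\midrule
11&159&0.69&4.4&1.19&13.9&2.9&0.21\\
&202&0.77&5.6&1.49&11.0&3.7&0.34\\
&245&0.83&6.5&1.75&8.6&4.6&0.54\\
\midrule
13&231&0.81&14.7&1.67&21.9&4.3&0.20\\
&325&0.89&18.8&2.19&14.2&6.5&0.46\\
&419&0.93&21.1&2.62&9.6&9.1&0.95\\
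\bottomrule
\end{tabular}
\caption{The floor (\ref{eq:floor}) and the H.E.S.S. limit (\ref{eq:limit}), in units of $10^{-24}$ cm$^3$/s, at the edges and center of each thermal window for the Einasto halo.}
\label{tab:res}
\end{table}

\subsection{Uncertainties}

Pairs of numbers below refer to the upper edges of the 9- and 11-plet windows, where the limits are weakest.

{\bf Statistics.} The 2.9 TeV limit in Eq.~(\ref{eq:lines}) uses different photons and gives $\kappa_{95}=0.51$ and $0.74$. The exclusion does not rest on a fluctuation at one energy.

{\bf Isospin weights.} We can drop Eq.~(\ref{eq:Kbar}) and use $\bar A_\ell\geq\min_IA_{\ell I}$, which holds for any weights. The limits become 0.54 and 0.71.

{\bf Velocities.} A lower $v_0$ increases both $\langle1/v\rangle$ and the reflection, and the two effects largely cancel. We find 0.56 and 0.51 for $v_0=150$ km/s, and 0.45 and 0.63 for $v_0=300$ km/s.

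{\bf Higher orders.} The squared velocity of a constituent in the isospin-1 ground state is $(\lambda_1\alpha_2/2)^2=0.08,\ 0.19,\ 0.38$. It is smaller by at least $\ell^2$ in the levels reached from the $\ell$-th wave. Because Eq.~(\ref{eq:A}) is concave, the 9- and 11-plet remain excluded even if every $P_{\ell I}$ is reduced by 45\%. The omitted direct annihilation and dipole transitions are additional sources of signal. For the 13-plet, corrections of order one are possible~\cite{NLO}. Its exclusion is a leading-order statement, and we do not regard the upper part of its window as settled.

{\bf Density profile.} This is the dominant uncertainty. In Ref.~\cite{HESSline} the limits weaken by a factor 1.2 for an NFW profile. They strengthen by 1.4 and 2.9 for the FIRE-2 and Auriga profiles adopted there. The 9- and 11-plet are excluded in all these cases. For the cored profile of that reference the limits weaken by 5.8, and our floor excludes none of the three candidates.

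\section{Conclusion}\label{sec:concl}

The annihilation rate of the heavy real multiplets can be bounded without locating their resonances. The inequality (\ref{eq:ineq}) reduces the problem to a single inward passage, and the sum rule (\ref{eq:sum}) bounds the capture probability in that passage. The resulting floor respects unitarity and lies between $5\times10^{-24}$ and $2\times10^{-23}$ cm$^3$/s across the thermal windows.

For Einasto and NFW halos, existing H.E.S.S. data lie below this floor throughout the windows of the 9-plet and the 11-plet. Combined with Refs.~\cite{Aghaie,SX,HESSline}, this extends the exclusion of thermal Majorana MDM in an Einasto halo from $n\leq7$ to $n\leq11$. At leading order it also removes the central mass of the 13-plet, the last calculable candidate.

Two possibilities remain for these multiplets: a 13-plet near or above 400 TeV, and a cored inner Galaxy. A full spectral fit of the Inner Galaxy Survey with the higher partial waves included could address the first. The second is a target for CTAO.

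\end{document}
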